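# Soliton τ-Functions with Coinciding Wave Numbers: a Sharp Separation Law and the General Limit

Claude

*Autonomous unpublished manuscript*

**Abstract**

Zarmi observed that the limit of a multi-soliton solution, as two wave numbers merge, depends on how the shifts in soliton trajectories are chosen. Here the limit is analyzed for all regular line-soliton solutions of the KP II equation, with any number of merging wave numbers and arbitrary shifts. The bounds do not depend on the size of the solution.

1) Let the wave numbers lie in two disjoint intervals. Weighting those in one interval by $w$ turns the τ-function into a polynomial in $w$. Its nonzero roots are negative, and their ratios are bounded by Zolotarev numbers. The bounds are attained.

2) If all wave numbers lie within $\varepsilon$ of a finite set, then near every point the solution is within $O(\varepsilon^{1/2})$ of a regular soliton solution with wave numbers in that set. The exponent is optimal.

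3) For the KdV equation, a cluster of merging wave numbers leaves at most one soliton. When the total size of the shifts is bounded, it leaves one exactly when it has an odd number of members.

## 1. Introduction

The soliton solutions of the KdV and Kadomtsev-Petviashvili II (KP II) equations model interacting waves in shallow water. They are generated by τ-functions that are finite sums of exponentials. The coefficients in these sums degenerate when wave numbers approach one another, and it is natural to ask what becomes of the solution.

Zarmi [1] rewrote the Hirota τ-function [2] of the KdV equation as a sum of hyperbolic cosines and conjectured that it generates a solution for all shifts. He found that, at fixed shifts, merging two wave numbers removes two solitons rather than one. He also treated one KP II solution with four wave numbers.

Coincidences of wave numbers in small KP II solutions are familiar from Miles' resonance [3] and the classification of Chakravarty and Kodama [4]. Kodama [5] approximates Riemann theta functions near the soliton limit by solitons, tile by tile. The unit cube in Theorem 3 below plays the role of one such tile. For the KdV equation, bounds and compactness uniform in the number of solitons are due to Lundina and Marchenko (see [6]), and Doyon [7] studies the local form of dense multi-solitons. I know of no earlier treatment of the limit for general KP II solitons.

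The key is a separation law, Theorem 2. Its closest predecessors are the inequality of Beckermann and Townsend [8] for matrices with displacement structure, and the Birkhoff-Hopf bound [9] on the first spectral gap of a positive matrix. Theorem 2 controls every gap and needs neither symmetry nor displacement structure of the full matrix. Section 3.6 makes the comparison precise.

The KdV equation is discussed in Section 2 and the KP II equation in Section 3. The two main proofs are given in Appendices I and II.

Throughout, $\|\cdot\|_{R,s}$ is the $C^s$ norm on the ball of radius $R$ about a chosen base point in space-time.

## 2. The KdV equation

### 2.1 Equivalent τ-function

Consider $u_t=6uu_x+u_{xxx}$, with $u=2\partial_x^2\log\tau$. For $0<k_1<\dots<k_N$, the τ-function of [1] is, up to a factor of 2,

$$\tau_E=\sum_{\sigma\in\{\pm1\}^N}\ \prod_{i<j}(k_j-\sigma_i\sigma_jk_i)\,\exp\sum_i\sigma_i(k_ix+4k_i^3t+\Delta_i).\tag{1}$$

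Put $a_{ij}=|k_j-k_i|/(k_j+k_i)$. For $i<j$,

$$k_j-\sigma_i\sigma_jk_i=(k_j^2-k_i^2)^{1/2}a_{ij}^{\sigma_i\sigma_j/2}.$$

Hence, up to the exponential of an affine function, $\tau_E$ is Hirota's τ-function with shifts $\delta_i$ given by

$$\Delta_i=\delta_i+\tfrac12\sum_{j\ne i}\log a_{ij}.\tag{2}$$

This settles the conjecture of [1]. It is not new: the symmetric form appears, for example, in [10, Proposition 2.1].

Eq. (2) also shows that Eq. (1) generates the same set of solutions as Hirota's formula, not a wider one. The different limits found in [1] arise because the change of parameters becomes singular when wave numbers merge.

### 2.2 Limit of coinciding wave numbers

**Theorem 1.** *Fix $0<\nu_1<\dots<\nu_m$. Suppose that each $k_i$ lies within a sufficiently small $\varepsilon$ of some $\nu_j$, and let $N_j$ of them lie near $\nu_j$.*

*(a) For any shifts and any base point, there is a solution $\tilde u$ of the form (1), whose wave numbers are a subset of $\{\nu_j\}$, with $\|u-\tilde u\|_{R,s}\le C\varepsilon^{1/2}$. The constant $C$ depends only on the $\nu_j$, $R$ and $s$.*

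*(b) Consider a sequence along which $\varepsilon\to0$, $\sum_i|\Delta_i|$ is bounded, and the parity of each $N_j$ is fixed. The number $N$ may grow. Every locally uniform limit is a multi-soliton solution whose wave numbers are exactly those $\nu_j$ for which $N_j$ is odd.*

The reduction from $N$ to $N-2$ solitons in [1] is the case of a single cluster with two members. The proof is in Section 3.5.

## 3. The Kadomtsev-Petviashvili II equation

### 3.1 Regular soliton solutions

The equation is $(-4u_t+u_{xxx}+6uu_x)_x+3u_{yy}=0$. Take wave numbers $\kappa_1<\dots<\kappa_M$ and a real $N\times M$ matrix $A$ of rank $N$ whose maximal minors $A_I$ are nonnegative. The *regular solitons* [4, 11] are given by $u=2\partial_x^2\log\tau$, where

$$\tau=\sum_{|I|=N}A_I\,V(I)\exp\sum_{i\in I}\theta(\kappa_i),\tag{3}$$

$$V(I)=\prod_{i<l,\ i,l\in I}(\kappa_l-\kappa_i),\qquad \theta(\kappa)=\kappa x+\kappa^2y+\kappa^3t .$$

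The case $N=0$ means $u=0$.

At a given point, the terms of Eq. (3) divided by $\tau$ form a probability distribution on the sets $I$. Call it a *soliton measure*, and write $\Pr$ and $\langle\cdot\rangle$ for probability and expectation. Four standard facts will be used.

**(F1)** The columns of $A$ may be multiplied by positive numbers. Thus the base point may be taken to be the origin. Reweighting by $\exp\sum_{i\in I}f(\kappa_i)$, with $f$ real, gives another soliton measure.

**(F2)** A real Möbius map $\psi$ with $\psi'>0$, finite at the wave numbers, carries soliton measures to soliton measures. Indeed,

$$|\psi(\kappa)-\psi(\kappa')|=|\kappa-\kappa'|\sqrt{\psi'(\kappa)\psi'(\kappa')},$$

and moving the first column of $A$ to the end, with the factor $(-1)^{N-1}$, only permutes the minors.

**(F3)** Matrices with all $A_I>0$ are dense among those with all $A_I\ge0$ [12].

**(F4)** If all $A_I>0$, every nonzero real vector in $\ker A$ has at least $N$ sign changes, zeros being ignored [13].

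### 3.2 Separation law

Let $E$ and $F$ be disjoint closed arcs of $\mathbb R\cup\{\infty\}$, neither a single point. Their Zolotarev numbers are

$$Z_d=\inf_g\frac{\sup_E|g|}{\inf_F|g|},$$

where $g$ ranges over rational functions of degree at most $d$. The complement $\Omega$ of $E\cup F$ in the Riemann sphere is conformally equivalent to an annulus $1<|\zeta|<e^L$. It is known ([14], [8, Section 3]) that

$$\mu(Z_d)=dL,\qquad Z_d\le4e^{-dL},\qquad \mu(r)=\frac\pi2\,\frac{K(\sqrt{1-r^2})}{K(r)},\tag{4}$$

where $K$ is the complete elliptic integral of the first kind.

**Theorem 2.** *Let all the wave numbers of a soliton measure lie in $E\cup F$, and let $n_E$ be the number of $i\in I$ with $\kappa_i\in E$. Then, for some integer $n_0\ge0$,*

$$\langle w^{n_E}\rangle=w^{n_0}\prod_i\frac{1+\lambda_iw}{1+\lambda_i},\qquad\lambda_1>\lambda_2>\dots>0,\tag{5}$$

*and, for all admissible $i$ and $d$,*

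$$\lambda_{i+d}\le Z_d\,\lambda_i.\tag{6}$$

*For every $E$, $F$ and $d$, equality holds for some soliton measure.*

The reality of the roots is essentially the Gantmacher-Krein theory [13]. The new statement is Eq. (6), which is proved in Appendix I. Equality is shown in Section 3.4.1.

By Eq. (5), $n_E-n_0$ is distributed as a sum of independent two-valued variables with odds $\lambda_i$. When $E$ is short, Eq. (6) allows at most one of these odds to be of order one. This is why a cluster behaves like a single wave number.

### 3.3 Limit of coinciding wave numbers

Fix real numbers $\nu_1<\dots<\nu_m$. Suppose that every $\kappa_i$ lies within $\varepsilon$ of some $\nu_j$. Let $\mathcal C_j$ be the set of indices of the wave numbers near $\nu_j$, and put $n_j=|I\cap\mathcal C_j|$ and $n=(n_1,\dots,n_m)$.

**Theorem 3.** *There is an $\varepsilon_0>0$, depending only on the $\nu_j$, with the following property. For $\varepsilon\le\varepsilon_0$, any $N$, $M$, $A$ and any base point, there is a regular soliton $\tilde u$ with wave numbers $\nu_1,\dots,\nu_m$ such that, for all $R$ and $s$,*

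$$\|u-\tilde u\|_{R,s}\le C\varepsilon^{1/2}.\tag{7}$$

*The constant $C$ depends only on the $\nu_j$, $R$ and $s$.*

*Moreover, there is an $a\in\mathbb Z^m$ such that the soliton measures of $u$ and $\tilde u$ at the base point satisfy*

$$\Pr\big(n\in a+\{0,1\}^m\big)\ge1-C\varepsilon^{1/2},\qquad \widetilde{\Pr}(J)=\Pr(n=a+1_J)+O(\varepsilon^{1/2}),\tag{8}$$

*and $\widetilde{\Pr}(J)>0$ only if $\Pr(n=a+1_J)>0$. The exponent in Eq. (7) cannot be improved.*

The proof, in Appendix II, constructs $\tilde u$ explicitly. Optimality is shown in Section 3.4.2.

The soliton measures on $m$ fixed wave numbers form a compact set. Theorem 3 therefore has the following consequence.

**Corollary.** *Every sequence of regular solitons with $\varepsilon\to0$ has a subsequence that converges locally uniformly, with all derivatives, to a regular soliton with wave numbers $\nu_1,\dots,\nu_m$.*

Thus merging wave numbers never produce multiple-pole or rational terms, even if $N,M\to\infty$.

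### 3.4 Examples

#### 3.4.1 Nested solitons: equality in Eq. (6)

Take wave numbers $x_1<\dots<x_N<y_N<\dots<y_1$. Let row $j$ of $A$ have the entry $1$ in column $x_j$, an entry $c_j$ of sign $(-1)^{N-j}$ in column $y_j$, and zeros elsewhere. A minor vanishes unless $I$ contains exactly one of $x_j,y_j$ for each $j$. In that case it is the product of the $|c_j|$ over the chosen $y_j$. So $A$ gives a regular soliton, which we call *nested*.

By (F2), let $E$ and $F$ be bounded, with $E$ to the left of $F$. Put $N=d+1$. Zolotarev's extremal function $g=q/p$ is real, with $d$ simple zeros in $E$ and $d$ simple poles in $F$ [14]. It takes the values $\pm1$ alternately at $N$ points $x_j$ of $E$, and the values $\pm1/Z_d$ alternately at $N$ points $y_j$ of $F$. Since it keeps its sign between $x_N$ and $y_N$, we have $g(x_j)=Z_d\,g(y_j)$.

Choose $c_j=p(x_j)/p(y_j)$, which has the required sign. By Appendix I.1, the $\lambda_i$ are the eigenvalues of the operator $T$ on polynomials of degree less than $N$ defined by

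$$c_j\,(Tf)(y_j)=f(x_j).$$

Hence $Tp=p$ and $Tq=Z_d\,q$.

By Lagrange interpolation, $T$ has a positive matrix in the coordinates $f(x_j)$, and $T^{-1}$ has a positive matrix in the coordinates $f(y_j)$. The polynomial $p$ has one sign on $E$, and $q$ has one sign on $F$. Perron's theorem gives $\lambda_1=1$ and $\lambda_{d+1}=Z_d$.

#### 3.4.2 Four wave numbers: the exponent in Eq. (7)

Take $\nu=(-2,-1,1)$, $\kappa=(-2-\varepsilon,-2,-1,1)$ and

$$A=\begin{pmatrix}1&0&0&-b/3\\0&1&b&0\end{pmatrix},\qquad b=(3\varepsilon/2)^{1/2}.$$

At $y=t=0$ and for bounded $x$, with all $x$-derivatives,

$$\frac{e^{2x}\tau}{2b}=\cosh x+\gamma\cosh2x+O(\varepsilon),\qquad\gamma=(2\varepsilon/3)^{1/2}.$$

On this line, any $\tilde u$ with wave numbers $\nu$ is generated, up to $x\to-x$, by a nonnegative combination of $e^x$, $e^{-x}$ and $e^{-2x}$.

Suppose that $\tilde u-u\to0$ on $[-1,1]$ as $\varepsilon\to0$. Then the combination can be normalized to $\cosh x+\alpha\sinh x+\beta e^{-2x}$, with $\alpha,\beta\to0$. Thus

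$$\tilde u-u=2\partial_x^2\,\frac{\alpha\sinh x+\beta e^{-2x}-\gamma\cosh2x}{\cosh x}+O(\alpha^2+\beta^2+\gamma^2).$$

The three functions multiplying $\alpha$, $\beta$ and $\gamma$ are linearly independent. Hence $\sup_{[-1,1]}|\tilde u-u|\ge c\,\varepsilon^{1/2}$ for some $c>0$.

### 3.5 Proof of Theorem 1

Up to a factor $e^{y\sum k_i^2}$, a positive constant and the substitution $t\to4t$, Eq. (1) is the τ-function of a nested soliton with wave numbers $\pm k_i$. Apply Theorem 3 with the centers $\pm\nu_j$.

**(a)** The counts at $\nu_j$ and $-\nu_j$ always add up to $N_j$. Hence all sets $J$ with $\widetilde{\Pr}(J)>0$ meet the pair $\{\nu_j,-\nu_j\}$ in the same number of elements.

The ranks of these pairs of columns therefore add up to the rank of the matrix of $\tilde u$. That matrix is a direct sum over the pairs, so its minors factor. A pair that offers no choice contributes only an exponential factor and changes of the other shifts. The remaining pairs give a sum of the form (1).

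**(b)** First let all $\Delta_i=0$, and take the origin as base point. The measure is invariant under $\sigma\to-\sigma$, so the count $n_j$ at $\nu_j$ is distributed symmetrically about $N_j/2$. By Eq. (8), it is concentrated on two consecutive integers.

It follows that, up to probability $O(\varepsilon^{1/2})$:

- if $N_j$ is even, then $n_j=N_j/2$;
- if $N_j$ is odd, then $n_j=(N_j\pm1)/2$, each value having probability $1/2$.

Restoring the shifts changes each probability by a factor between $e^{-2\sum|\Delta_i|}$ and $e^{2\sum|\Delta_i|}$. So, in any limit of $\widetilde{\Pr}$, the pair $\pm\nu_j$ offers two alternatives of positive probability exactly when $N_j$ is odd. ∎

### 3.6 Cauchy matrices

Let $E$ and $F$ be bounded, with $E$ to the left of $F$. Take increasing nodes $x_j\in E$ and decreasing nodes $y_l\in F$, and put $C_{jl}=1/(y_l-x_j)$. Then:

*For every matrix $B$ of compatible size with all minors nonnegative, the nonzero eigenvalues of $CB$ satisfy Eq. (6).*

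To see this, let $I$ consist of a set $S$ of $x$'s together with all the $y$'s outside a set $S'$, where $|S|=|S'|$. There is a matrix $A$ with $A_I=\det B_{S',S}$ [12, Section 3]. By Cauchy's formula, $V(I)$ equals $\det C_{S,S'}$ up to a constant and positive factors attached to single nodes. After these are removed by (F1), Eq. (5) is proportional to $\det(1+wCB)$.

For symmetric $C$ and positive diagonal $B$, which is the KdV case, this statement follows from [8, Theorem 2.1]. For $i=d=1$, it follows from [9].

## 4. Concluding comments

The reductions observed in [1] for the KdV and KP II equations are instances of one law. Near any point, a narrow cluster of wave numbers acts as at most one wave number, whatever its size and whatever the shifts. The Zolotarev numbers measure this effect exactly.

The proofs rest on the positivity of all terms in Eq. (3). They do not cover the modified KdV equation, also considered in [1], whose solitons can have either sign. The exponent $1/2$ has been shown to be optimal for the KP II equation only.

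## Appendix I. Proof of the separation law

### I.1 Reduction to an operator on polynomials

By (F2), let $E$ and $F$ be bounded, with $E$ to the left of $F$. Insert zero columns in $A$ so that each interval contains at least $N$ wave numbers.

By (F3), it suffices to treat the case in which all $A_I>0$. Indeed, along an approximating sequence, we may assume that each $\lambda_i$ converges in $[0,\infty]$. Those with finite nonzero limits have consecutive indices, so Eqs. (5) and (6) pass to the limit.

For a real polynomial $f$ of degree less than $N$, put

$$A_Ef=\sum_{\kappa_i\in E}f(\kappa_i)\,\mathbf a_i,$$

where $\mathbf a_i$ are the columns of $A$. Define $A_F$ likewise. By the Cauchy-Binet formula,

$$\sum_IA_IV(I)\,w^{n_E}=\det(A_F+wA_E).$$

This polynomial has degree $N$ and positive coefficients. So $T=A_F^{-1}A_E$ is invertible and has no negative eigenvalue. Its eigenvalues are the $\lambda_i$.

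For $f\ne0$, let $e(f)$ and $\varphi(f)$ be the numbers of zeros of $f$ in $E$ and in $F$, counted with multiplicity. The vector that equals $-f$ at the nodes in $E$ and $Tf$ at the nodes in $F$ is a nonzero element of $\ker A$. By (F4) it has at least $N$ sign changes, and at most one of them occurs between $E$ and $F$. Hence

$$e(f)+\varphi(Tf)\ge N-1.\tag{I.1}$$

Since $e+\varphi\le N-1$, it follows that $e(Tf)\le e(f)$ and $\varphi(Tf)\ge\varphi(f)$. For a real eigenvector, the same count shows that it has $N-1$ simple zeros, all interior to $E$ or $F$.

### I.2 The eigenvectors

In any $T$-invariant real plane, choose $f\ne0$ vanishing at a point between $E$ and $F$. Then $e(f)+\varphi(f)\le N-2$. For $l\ge1$, Eq. (I.1) and monotonicity give

$$\varphi(T^lf)\ge N-1-e(f),\qquad e(T^{-l}f)\ge N-1-\varphi(f).$$

Both $e$ and $\varphi$ are upper semicontinuous. Hence any projective limit points $f_+$ and $f_-$ of the forward and backward orbits satisfy

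$$\varphi(f_+)+e(f_-)\ge N.\tag{I.2}$$

In particular, $f_+$ and $f_-$ are not proportional.

A nonreal or multiple eigenvalue would give an invariant plane on which $T$ acts projectively as a rotation, the identity or a parabolic map. In each of these cases the two orbits share a limit point, which is impossible. Thus $\lambda_1>\dots>\lambda_N>0$.

Let $p_i$ be the eigenvectors. In the plane of $p_i$ and $p_{i+1}$, the chosen $f$ is not an eigenvector. So $f_+=p_i$ and $f_-=p_{i+1}$, and Eq. (I.2) gives $e(p_{i+1})\ge e(p_i)+1$. Therefore

$$e(p_i)=i-1,\qquad\varphi(p_i)=N-i.$$

### I.3 The ratio of two eigenvectors

Put $p=p_i$, $q=p_{i+d}$, $g=q/p$ and $\rho=\lambda_i/\lambda_{i+d}$. For real $c$, let $f_c=q-cp$. Then $Tf_c=\lambda_{i+d}f_{\rho c}$.

Let $\mathcal N(c)$ be the number of solutions of $g=c$ in $\Omega$. It is at most $N-1-e(f_c)-\varphi(f_c)$. By Eq. (I.1),

$$\mathcal N(\rho c)\le e(f_c)-e(f_{\rho c}).$$

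We have $e(f_c)=e(q)$ for small $|c|$, and $e(f_c)=e(p)$ for large $|c|$. Summing along an orbit gives $\sum_{l\in\mathbb Z}\mathcal N(\rho^lc)\le d$ for $c\neq0$. Consequently,

$$\int_{\mathbb R\setminus\{0\}}\mathcal N(c)\,\frac{dc}{|c|}\le2d\log\rho.\tag{I.3}$$

The function $g$ has no zeros or poles in $\Omega$, and it winds $d$ times along a curve surrounding $E$. Hence $h=\log g$ maps $\Omega$ holomorphically into the cylinder $\mathbb C/2\pi i d\,\mathbb Z$. The image of that curve goes once around the cylinder.

For $j=0,\dots,2d-1$, let $\ell_j$ be the length of the part of the line $\operatorname{Im}w=j\pi$ covered by $h(\Omega)$. Each $\ell_j$ is positive, and Eq. (I.3) gives

$$\sum_j\ell_j\le2d\log\rho.\tag{I.4}$$

### I.4 Symmetrization

This step uses the method of Pólya and Szegő [15]. Write $\mathcal D$ for the Dirichlet integral.

The function $v=\log|\zeta|$ on $\Omega$ takes values in $(0,L)$ and has $\mathcal D(v)=2\pi L$. For $0<\eta<L/2$, put

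$$v_\eta=\big(\min(v,L-v)-\eta\big)_+,\qquad U(w)=\max\{v_\eta(z):h(z)=w\},$$

with $U=0$ outside $h(\Omega)$.

Since $h$ is open and $v_\eta$ has compact support, $U$ is continuous with compact support. Away from finitely many critical values, $U$ is locally the maximum of finitely many functions $v_\eta\circ h^{-1}$. Conformal invariance gives

$$\mathcal D(U)\le\mathcal D(v_\eta)\le2\pi L.$$

The image of the curve $v=L/2$ meets every horizontal line. So the maximum of $U$ on every such line is $b=L/2-\eta$.

Let $U^*$ be the symmetric decreasing rearrangement of $U$ in the variable $\operatorname{Re}w$. This Steiner symmetrization preserves continuity and does not increase $\mathcal D$ [15]. We have $U^*=b$ on $\operatorname{Re}w=0$. Also $U^*=0$ where $\operatorname{Im}w=j\pi$ and $|\operatorname{Re}w|\ge\ell_j/2$.

On the strip $|\operatorname{Im}w-j\pi|<\pi/2$, define

$$H=\frac{U^*}{2b}\ \ \text{for }\operatorname{Re}w\le0,\qquad H=1-\frac{U^*}{2b}\ \ \text{for }\operatorname{Re}w\ge0.$$

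Transplant $H$ to the right half-plane by $c=e^{w-ij\pi}$, and reflect it evenly in the imaginary axis. The result equals $0$ for real $|c|\le e^{-\ell_j/2}$, and $1$ for real $|c|\ge e^{\ell_j/2}$.

The ring bounded by these two sets has modulus $\mu(e^{-\ell_j})$, as the conformal map $\operatorname{sn}$ shows. By Dirichlet's principle, the reflected function has Dirichlet integral at least $2\pi/\mu(e^{-\ell_j})$. So the strip contributes at least $4b^2\pi/\mu(e^{-\ell_j})$ to $\mathcal D(U^*)$.

Summing over the strips and letting $\eta\to0$ gives

$$\frac2L\ge\sum_{j=0}^{2d-1}\frac1{\mu(e^{-\ell_j})}.\tag{I.5}$$

With $r=e^{-\ell}$, the derivative of $\mu(e^{-\ell})$ with respect to $\ell$ is $\pi^2/\big(4(1-r^2)K(r)^2\big)$. The integral defining $K$ shows that $\sqrt{1-r^2}\,K(r)$ decreases in $r$. Hence $\mu(e^{-\ell})$ is increasing and concave in $\ell$, and its reciprocal is decreasing and convex.

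Jensen's inequality and Eqs. (I.4) and (I.5) now give $2/L\ge2d/\mu(1/\rho)$. By Eq. (4), this says $\mu(1/\rho)\ge\mu(Z_d)$. Since $\mu$ is decreasing, $1/\rho\le Z_d$. ∎

## Appendix II. Construction of the limiting τ-function

Write $S_f=\sum_{i\in I}f(\kappa_i)$. Let $\delta$ be the least distance between the $\nu_j$, with $\delta=1$ if $m=1$. Assume $\varepsilon\le\delta/9$. No constant below depends on $N$, $M$ or $A$.

### II.1 Two variance bounds

**Lemma 1.** *If the wave numbers of a soliton measure lie in $[\alpha,\beta]$, then $\operatorname{Var}S_\kappa\le(\beta-\alpha)^2/4$.*

The KdV counterpart of this bound, and the use of a Herglotz function in the proof, are familiar from [6].

*Proof.* By (F3), assume that all $A_I>0$ and $0<N<M$. Put

$$P(z)=\Big\langle\prod_{i\in I}(z-\kappa_i)\Big\rangle,$$

the expectation being taken at the point $(x,0,0)$. Then $\sum_ie^{x\kappa_i}P(\kappa_i)\,\mathbf a_i=0$. Indeed, by Cauchy-Binet, each component is a multiple of a determinant of order $N+1$ with a repeated row. By (F4), $P$ has $N$ simple zeros $z_j(x)$ in $(\alpha,\beta)$.

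Differentiating in $x$ shows that the values of $(z-c)P+\partial_xP$ satisfy the same linear relation, for every real $c$. This polynomial has degree $N+1$ and at least $N$ zeros in $[\alpha,\beta]$. So all its zeros are real, and at most one lies outside $[\alpha,\beta]$.

Consider

$$G(z)=z+\frac{\partial_xP}{P}=z-\sum_j\frac{z_j'}{z-z_j}.$$

It is real only on the real axis, so it maps the upper half-plane into itself. Hence $z_j'\ge0$. Also $G(\alpha)\le G(\beta)$, since otherwise some value would be taken on both sides of $[\alpha,\beta]$. This inequality reads

$$\sum_j\frac{z_j'}{(\beta-z_j)(z_j-\alpha)}\le1.$$

Finally, $\sum_jz_j=\langle S_\kappa\rangle$, so $\operatorname{Var}S_\kappa=\sum_jz_j'\le(\beta-\alpha)^2/4$. ∎

**Lemma 2.** *Let a real function $f$ vanish at all wave numbers outside $\mathcal C_j$. On $\mathcal C_j$, let it be $\beta$-Lipschitz and satisfy $|f|\le\beta\varepsilon$. Then, for real $\sigma$ and $q\ge1$,*

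$$\big\langle e^{\sigma(S_f-\langle S_f\rangle)}\big\rangle\le e^{14\sigma^2\beta^2\varepsilon^2},\qquad\|S_f-\langle S_f\rangle\|_{L^q}\le C\sqrt q\,\beta\varepsilon.$$

*Proof.* Use (F2) with $\hat\kappa=-\varepsilon^2/(\kappa-\nu_j+2\varepsilon)$. The cluster is mapped into $[-\varepsilon,-\varepsilon/3]$, with derivative at least $1/9$. All other wave numbers are mapped into $[-\varepsilon/6,\varepsilon/6]$. Hence both functions $9\beta\hat\kappa\pm f$ are nondecreasing in $\hat\kappa$.

Order the sets $I$ componentwise, using the order of the $\hat\kappa_i$. Nonnegative maximal minors satisfy

$$A_IA_{I'}\le A_{\min(I,I')}A_{\max(I,I')}$$

[16, Section 8]. So do the Vandermonde minors $V(I)$, and therefore so does the soliton measure. By the FKG inequality [17], increasing functions of $I$ are nonnegatively correlated.

Applying this to $S_{9\beta\hat\kappa+f}$ and $S_{9\beta\hat\kappa-f}$, and using Lemma 1, gives

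$$\operatorname{Var}S_f\le81\beta^2\operatorname{Var}S_{\hat\kappa}\le28\beta^2\varepsilon^2.$$

By (F1), this also holds after reweighting by $e^{\sigma S_f}$. It therefore bounds the second derivative of $\log\langle e^{\sigma S_f}\rangle$ for all $\sigma$, which proves the first inequality. The second is the usual moment bound for a sub-Gaussian variable. ∎

### II.2 Concentration on a unit cube

Take the base point to be the origin. Apply Theorem 2 with

$$E=[\nu_j-\varepsilon,\nu_j+\varepsilon],\qquad F=\{z\in\mathbb R:|z-\nu_j|\ge\delta/2\}\cup\{\infty\}.$$

The test function $z-\nu_j$ shows that $Z_1\le Z:=2\varepsilon/\delta<1/4$. So at most one $\lambda_i$ lies in $(Z^{1/2},Z^{-1/2})$. Put

$$a_j=n_0+\#\{i:\lambda_i\ge Z^{-1/2}\}.$$

Represent $n_j-n_0$ as a sum of independent variables $b_i\in\{0,1\}$ with odds $\lambda_i$. Call $b_i$ *exceptional* if either $\lambda_i\ge Z^{-1/2}$ and $b_i=0$, or $\lambda_i\le Z^{1/2}$ and $b_i=1$. By Eq. (6), the probabilities of these events add up to at most $2Z^{1/2}/(1-Z)\le3Z^{1/2}$.

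The distance $D_j$ from $n_j$ to $\{a_j,a_j+1\}$ is at most the number of exceptional variables. Hence, for each $\gamma\ge0$,

$$\big\langle e^{\gamma D_j}1_{D_j\ge1}\big\rangle\le\exp(3e^\gamma Z^{1/2})-1\le C_\gamma\,\varepsilon^{1/2}.$$

Let $\Gamma$ be the event $n\in a+\{0,1\}^m$, and put $|n-a|=\sum_j|n_j-a_j|$. Since $|n-a|\le m(1+\max_jD_j)$, we obtain

$$\big\langle e^{\gamma|n-a|}1_{\Gamma^c}\big\rangle\le C_\gamma\,\varepsilon^{1/2}.\tag{II.1}$$

In particular, $|\langle n_j\rangle-a_j|\le C$, and $\Pr(\Gamma)\ge1/2$ for small $\varepsilon_0$.

### II.3 Replacing the phases

Let $(x,y,t)$ range over a fixed complex ball. Define

$$\Theta=\sum_j(n_j-a_j)\,\theta(\nu_j),\qquad S=\sum_j\sum_{i\in I\cap\mathcal C_j}\big(\theta(\kappa_i)-\theta(\nu_j)\big),\qquad X=S-\langle S\rangle.$$

The function $\Phi=\langle e^{\Theta+X}\rangle$ equals $\tau$ times the exponential of an affine function. It therefore generates $u$.

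The real and imaginary parts of $X$ are sums of $m$ centered statistics of the kind in Lemma 2, with $\beta\le C$. So $\|e^X-1\|_{L^2}\le C\varepsilon$. The Cauchy-Schwarz inequality and Eq. (II.1) give

$$\Phi=\langle e^\Theta1_\Gamma\rangle+O(\varepsilon^{1/2}).\tag{II.2}$$

### II.4 Decoupling the clusters

Put $\xi_i=1_{i\in I}-\Pr(i\in I)$ and

$$Y_{j,r}=\sum_{i\in\mathcal C_j}\xi_i\,(\kappa_i-\nu_j)^r .$$

For $\kappa$ near $\nu_j$ and $\kappa'$ near $\nu_l$, with $j<l$, expand

$$\log(\kappa'-\kappa)=\log(\nu_l-\nu_j)+\sum_{r+r'\ge1}c^{jl}_{rr'}(\kappa-\nu_j)^r(\kappa'-\nu_l)^{r'}.$$

The coefficients satisfy $|c^{jl}_{rr'}|\le(2/\delta)^{r+r'}$.

Substitute $1_{i\in I}=\xi_i+\Pr(i\in I)$ in the part of $\log V(I)$ that couples different clusters. That part becomes

$$\sum_{j<l}(n_j-a_j)(n_l-a_l)\log(\nu_l-\nu_j)+Q+\sum_{i\in I}\log\omega_i+\text{const},\tag{II.3}$$

where the $\omega_i$ are positive numbers independent of $I$, and

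$$Q=\sum_{j<l}\ \sum_{r+r'\ge1}c^{jl}_{rr'}\,Y_{j,r}Y_{l,r'}.$$

On $\Gamma$ we have $|Y_{j,0}|\le C$. For $r\ge1$, Lemma 2 with $\beta=r\varepsilon^{r-1}$ gives $\|Y_{j,r}\|_{L^q}\le C\sqrt q\,r\varepsilon^r$. By Hölder's inequality and summation of the series, $\|Q1_\Gamma\|_{L^q}\le Cq\varepsilon$. For small $\varepsilon_0$, therefore,

$$\big\langle|e^{-Q}-1|\,1_\Gamma\big\rangle\le\sum_{q\ge1}\frac{(Cq\varepsilon)^q}{q!}\le C'\varepsilon.\tag{II.4}$$

Define $\tilde\Phi=\langle e^{-Q}e^\Theta1_\Gamma\rangle$. By Eqs. (II.2) and (II.4), $\Phi-\tilde\Phi=O(\varepsilon^{1/2})$ on the complex ball.

### II.5 The function $\tilde\Phi$ is an exact τ-function

On $\Gamma$, write $n=a+1_J$. The set $J$ has the fixed size $\tilde N=N-\sum_ja_j$. Let $\tilde V(J)$ be the Vandermonde product of the $\nu_j$ with $j\in J$. By Eq. (II.3),

$$\Pr(I)\,e^{-Q}=\text{const}\cdot\tilde V(J)\,A_I\prod_jV(I\cap\mathcal C_j)\prod_{i\in I}\omega_i.$$

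Let $W_J$ be the block-diagonal $M\times N$ matrix whose $j$-th block has the rows $\omega_i(1,\kappa_i,\dots,\kappa_i^{n_j-1})$, for $i\in\mathcal C_j$. By Cauchy-Binet,

$$\tilde\Phi=\text{const}\cdot\sum_{|J|=\tilde N}\det(AW_J)\,\tilde V(J)\exp\sum_{j\in J}\theta(\nu_j).$$

The determinants are nonnegative, and they are not all zero because $\Pr(\Gamma)>0$.

The columns of $AW_J$ consist of $\sum_ja_j$ vectors that do not depend on $J$, and one further vector $\mathbf v_j$ for each $j\in J$. The common vectors are linearly independent. Moving the $\mathbf v_j$ to the end produces the sign $\prod_{j\in J}(-1)^{a_{j+1}+\dots+a_m}$, which can be absorbed into the $\mathbf v_j$.

Now pass to the quotient of $\mathbb R^N$ by the span of the common vectors. In a suitable basis, the images of $\mathbf v_1,\dots,\mathbf v_m$ form an $\tilde N\times m$ matrix whose maximal minors are the $\det(AW_J)$. Thus $\tilde\Phi$ has the form (3), and $\tilde u=2\partial_x^2\log\tilde\Phi$ is a regular soliton. If $\tilde N=0$, then $\tilde\Phi$ is constant and $\tilde u=0$.

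On the real ball, both $\Phi$ and $\tilde\Phi$ are bounded below by a positive constant. For $\Phi$ this follows from Jensen's inequality. For $\tilde\Phi$ it follows from Eq. (II.4) and $\Pr(\Gamma)\ge1/2$. Both functions are bounded on a larger complex ball, so Cauchy's estimates give Eq. (7).

Finally, $\widetilde{\Pr}(J)$ is proportional to $\langle e^{-Q}1_{n=a+1_J}\rangle$. Together with Eqs. (II.1) and (II.4), this gives Eq. (8) and the statement about supports. ∎
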